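\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pOm}{\partial\Omega}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\title{Supercritical elliptic problems on domains of double revolution
via minimization among bounded functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Cowan and Moameni on positive solutions of
\[
-\Delta u=a(x)u^{p-1}\ \text{ in }\Omega,\qquad u=0\ \text{ on }\pOm,
\]
where $\Omega$ is an annular or toroidal domain of double revolution and $p$ may be
supercritical. The three cases of the theorem are treated together, in the full range
of $p$. We minimize the Dirichlet integral among functions lying below a large
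constant, and show that this constraint is inactive by estimating a Newtonian
potential at a single point. The proof needs no improved Sobolev imbedding, no minimax
theorem and no Moser iteration, and the equation is never differentiated. The
applications to nonradial solutions on an annulus are also recovered.
\end{abstract}

\noindent
{\it\footnotesize 2020 Mathematics Subject Classification: 35J61, 35J20, 35B06, 35B50.}\\
{\it\footnotesize Key words: supercritical exponents, invariant cones, maximum principle.}

\section{Introduction}

This paper concerns the Dirichlet problem
\begin{equation}\label{eq}
\left\{\begin{array}{ll}
-\Delta u=a(x)u^{p-1} & \text{in }\Omega,\\
u>0 & \text{in }\Omega,\\
u=0 & \text{on }\pOm,
\end{array}\right.
\end{equation}
on a smooth bounded domain $\Omega\subset\R^N$, with $p>2$. The interesting dimensions
are $N\ge3$, but we allow $N=2$.

When $a=1$ and $p\ge\frac{2N}{N-2}$, solvability depends on the shape of $\Omega$. A star
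shaped domain carries no solution \cite{Poh}, whereas an annulus carries a radial one for
every $p$. Cowan and Moameni \cite{CM} solved \eqref{eq} for a range of supercritical
exponents on a class of nonradial domains which need not be close to an annulus. Our
purpose is to give an elementary proof of their theorem. We first describe the domains
and the result, and then compare the proof with the earlier ones.

\subsection{Domains of double revolution}

Let $N=m+n$ with $m,n\ge1$. For $x=(x',x'')\in\R^m\times\R^n$ put
\[
r=|x|,\qquad s=|x'|=r\cos\theta,\qquad t=|x''|=r\sin\theta,\qquad 0\le\theta\le\tfrac\pi2 .
\]
A function or set is \emph{invariant} if it is unchanged by $G=O(m)\times O(n)$, that is,
if it depends only on $(s,t)$. Invariant domains are called domains of double revolution.
Functions on $\Omega$ are always extended by zero to $\R^N$. We call $f$ \emph{monotone} if
\begin{equation}\label{mono}
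f(x)\le f(y)\qquad\text{whenever } |x|=|y| \text{ and } t(y)\le t(x).
\end{equation}
Equivalently, $f$ is invariant and nonincreasing in $\theta$. The following two classes of
smooth domains are those of \cite{CM}.

\medskip\noindent
\textbf{Annular domains.} These are the sets $\Omega=\{g_1(\theta)<r<g_2(\theta)\}$, where
$0<g_1<g_2$ are smooth on $[0,\frac\pi2]$ and have zero derivative at both endpoints.

\medskip\noindent
\textbf{Toroidal domains.} These are the sets
$\Omega=\{0\le\theta<\theta_0,\ g_1(\theta)<r<g_2(\theta)\}$, where $g_1,g_2$ are positive
and continuous on $[0,\theta_0]$, $g_1<g_2$ on $[0,\theta_0)$, and
$g_1(\theta_0)=g_2(\theta_0)$. For $m=1$ such a set has two components which are mirror
images of each other, and we allow this.

\medskip
In either class, $\Omega$ is a domain \emph{with monotonicity} if $g_1$ is nondecreasing and
$g_2$ is nonincreasing. Decreasing $\theta$ with $r$ fixed then never takes a point out of
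$\Omega$, so the indicator function $1_\Omega$ is monotone. In all cases
$0\notin\overline\Omega$.

\medskip\noindent
\textbf{Conditions on $a(x)$.} The weight $a\in C(\overline\Omega)$ is always invariant,
nonnegative and not identically zero. Condition $(\mathcal A)$ of \cite{CM} asks in addition
that $a$ be a $C^1$ function of $(s,t)$ with $sa_t-ta_s\le0$. Such a weight is locally
Lipschitz in $\Omega$. On a domain with monotonicity it is also monotone, because
$sa_t-ta_s=a_\theta$.

\subsection{Main results}

The next statement is \cite[Theorem 1.1]{CM}. A fraction with denominator zero is read
as $\infty$.

\begin{thm}[Existence]\label{main}
Assume one of the following.
\begin{enumerate}
\item $\Omega$ is an annular domain with monotonicity, $a$ satisfies $(\mathcal A)$ or is
merely monotone, and $2<p<\frac{2(n+1)}{n-1}$.
\item $\Omega$ is an annular domain and
$2<p<\min\bigl\{\frac{2(n+1)}{n-1},\frac{2(m+1)}{m-1}\bigr\}$.
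\item $\Omega$ is a toroidal domain with monotonicity, $a$ satisfies $(\mathcal A)$ or is
merely monotone, and $2<p<\frac{2(n+1)}{n-1}$.
\end{enumerate}
Then \eqref{eq} has an invariant solution $u\in C^1(\overline\Omega)$, which lies in
$W^{2,q}(\Omega)$ for all $q<\infty$ and is monotone in cases 1 and 3. If $a$ is locally
H\"older continuous, in particular if it satisfies $(\mathcal A)$, then
$u\in C^2(\Omega)$ is a classical solution.
\end{thm}

\begin{remark}
\begin{enumerate}
\item In \cite{CM} case 1 is stated for $n\le m$. We do not need this restriction.
\item In \cite{CM} the solution in case 2 is called classical although $a$ is only assumed
continuous. For such weights our solution has a continuous distributional Laplacian, and
the equation holds at every point in that sense. One cannot require $u\in C^2(\Omega)$
for every continuous $a$; see the example in Remark \ref{notC2}.
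\end{enumerate}
\end{remark}

The applications in \cite[Theorems 1.2 and 1.3]{CM} rely on the mountain pass
characterization of the solution found there. We check that they hold for our solution
too.

\begin{thm}[Nonradial solutions]\label{nonradial}
Let $\Omega=\{R_1<|x|<R_2\}$ with $R_1>0$, let $a$ be radial, and let $\lambda_1$ be the
largest constant such that
$\lambda_1\int_\Omega |x|^{-2}w^2\le\int_\Omega|\nabla w|^2$ for all $w\in H^1_0(\Omega)$.
Suppose that $p-2>2N/\lambda_1$. Then the solutions constructed in the proof of Theorem
\ref{main} are not radial. If also $1\le k\le\lfloor N/2\rfloor$ and
$p<\frac{2(k+1)}{k-1}$, then \eqref{eq} has at least $k$ distinct nonradial solutions.
\end{thm}

\subsection{The approach}

Let $T$ be the inverse of the Dirichlet Laplacian. Let $K$ be the cone of bounded
nonnegative functions which are monotone (cases 1 and 3) or invariant (case 2). For a
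large constant $M$ we minimize $\int|\nabla u|^2$ over
\[
S_M=\Bigl\{u\in K\cap H^1_0(\Omega):\ \int_\Omega au^p=1,\ \ u\le M\Bigr\}.
\]
Because of the bound $u\le M$, a minimizer exists for every $p$. Replacing $u$ by the
normalized multiple of $T(au^{p-1})$ lowers the Dirichlet integral, unless a multiple of
$u$ already solves \eqref{eq}. So it is enough to know that the new function is again in
$S_M$. This follows from two linear facts.
\begin{itemize}
\item $T$ preserves $K$. We see this by comparing $Tf$ with a rotated copy of itself.
\item $\sup Tf\le C\|f\|_q$ on $K$, for some $q<\frac p{p-2}$. Only the value of $Tf$ at a
maximum point has to be estimated. A monotone function has a maximum point on $\{t=0\}$,
where the orbits of $G$ are spheres of dimension $m-1$, and there the potential behaves as
it does in dimension $N-(m-1)=n+1$.
\end{itemize}
The second fact bounds the new function by $CM^\beta$ with $\beta<1$, and this is less
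than $M$ when $M$ is large.

\subsection{Background}

Cones of monotone functions were used for supercritical Neumann problems by Serra and
Tilli \cite{ST} and by Bonheure, Noris and Weth \cite{BNW}. Monotonicity in an angle was
introduced for the Dirichlet problem on an annulus, with $n=1$, by Boscaggin, Colasuonno,
Noris and Weth \cite{BCNW1}. The cone for general $m,n$ comes from \cite{CM}. The principle
that a constrained critical point solves the equation when the linear problem preserves the
constraint is Moameni's \cite{Mo}. We keep both the cone and this idea.

The proof in \cite{CM} has four steps. The first is a compact imbedding of the cone into
$L^p$. The second is Szulkin's nonsmooth mountain pass theorem \cite{Sz}. The third is the
invariance of the cone, obtained from a singular equation for the angular derivative and
an approximation of unbounded data. The fourth, for $n\ge2$, is a Moser iteration. This
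method is developed further in \cite{CM2,BCNW2}.

The closest works to ours are two recent papers on the H\'enon equation. Gladiali and Grossi
\cite{GG} and Le \cite{Le} replace the mountain pass theorem by direct minimization of the
Rayleigh quotient on the cone. Gladiali and Grossi, who take $n=1$, also describe their
domains by the condition \eqref{mono} for $1_\Omega$. They prove invariance by polarization
with an explicit family of reflections, and observe that this extends to
$O(m)\times O(n)$. Both papers still rest on an improved compact imbedding of the cone. They
prove boundedness of the minimizer afterwards, in \cite{GG} by a Moser iteration.

In the proof below the imbedding and the proof of boundedness are both replaced by the
one-point estimate of Lemma \ref{bound}, and every function to which $T$ is applied is
bounded. Lemma \ref{inv} is a relative of the reflection argument of \cite{GG}. It works
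with an arbitrary orthogonal map, which makes all geometric computation unnecessary.

Three other ingredients have precedents. The inequalities \eqref{chain} are the usual
monotonicity of the nonlinear inverse power method; see \cite{Boyd,HL}. Counting disjoint
balls along an orbit is a standard way to exploit symmetry; see \cite{HV} and
\cite[Section 1.5]{Wi}. Balls in a norm stronger than the energy norm were used as
constraints in \cite{KM}, for concave--convex problems with a small parameter.

\section{Preliminaries}

We write $\langle u,v\rangle=\int_\Omega\nabla u\cdot\nabla v$ and
$\|u\|^2=\langle u,u\rangle$, and $\|\cdot\|_q$ is the norm of $L^q(\Omega)$. For bounded
measurable $f$, let $Tf\in H^1_0(\Omega)$ be the unique weak solution of $-\Delta v=f$.
Apart from Rellich's theorem, we use three textbook facts; see
\cite[Chapters 2, 4 and 9]{GT}.

\medskip\noindent
\textbf{Regularity.} For bounded $f$ we have $Tf\in W^{2,q}(\Omega)\cap C^1(\overline\Omega)$
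for all $q<\infty$, and $Tf=0$ on $\pOm$. We always take this representative, whose
extension by zero is continuous on $\R^N$. Any solution of $-\Delta v=f$ is $C^2$ on an open
set where $f$ is locally H\"older continuous.

\medskip\noindent
\textbf{Maximum principle.} Let $D$ be any bounded open set. If $w\in C(\overline D)$
satisfies $-\Delta w\le0$ in $D$ in the sense of distributions and $w\le0$ on $\partial D$,
then $w\le0$ in $D$. Moreover, on each component of $D$ either $w<0$ or $w\equiv0$.

\medskip\noindent
\textbf{Comparison with the Newtonian potential.} Let $L$ be the diameter of $\Omega$ and
$c_N=1/|\mathbb S^{N-1}|$. For bounded $f\ge0$ and $y\in\Omega$,
\begin{equation}\label{newton}
0\le Tf(y)\le c_N\int_0^L\rho^{1-N}\Bigl(\int_{B_\rho(y)}f\,dx\Bigr)d\rho .
\end{equation}
Indeed, $\Gamma(z)=c_N\int_{|z|}^L\rho^{1-N}d\rho$ is a fundamental solution of $-\Delta$ and
is nonnegative for $|z|\le L$. The maximum principle gives $0\le Tf\le\Gamma*f$ in $\Omega$,
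and by Fubini's theorem $\Gamma*f(y)$ is the right side of \eqref{newton}.

\section{A minimization approach to the supercritical problem}

We first reduce \eqref{eq} to properties of $T$ on a cone $K$, and then verify these
properties for the domains of Theorem \ref{main}.

\subsection{The problem on a general cone}

The elements of $K$ are functions defined at every point, not equivalence classes.

\begin{prop}\label{general}
Let $p>2$ and let $K$ be a set of bounded nonnegative Borel functions on $\Omega$ such that
\begin{enumerate}
\item[(i)] $a\in K$, and $K$ is stable under multiplication by positive constants, under
$u\mapsto au^{p-1}$, and under pointwise $\limsup$ of uniformly bounded sequences;
\item[(ii)] $T(K)\subset K$;
\item[(iii)] for some $1\le q<\frac p{p-2}$ and some $C$, we have $\sup Tf\le C\|f\|_q$ for
all $f\in K$.
\end{enumerate}
Then there is a nonzero $U\in K$ with $U=T(aU^{p-1})$.
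\end{prop}

\begin{proof}
Since $\Omega$ is bounded we may increase $q$ so that $\frac p{p-1}<q<\frac p{p-2}$. Then
$\beta:=p-1-\frac pq$ lies in $(0,1)$. If $u\in K$ and $\int au^p=1$, then (iii) and the
identity $(au^{p-1})^q=a^{q-1}u^{\beta q}\cdot au^p$ give
\begin{equation}\label{sublinear}
\sup T(au^{p-1})\le C_1(\sup u)^\beta,
\end{equation}
with $C_1$ independent of $u$.

As $\int a\,Ta=\|Ta\|^2>0$, some multiple $u_0\in K$ of $Ta$ satisfies $\int au_0^p=1$. Put
$\Lambda=\|u_0\|^2$ and fix
\[
M\ge M_0:=\max\bigl\{\sup u_0,\ (C_1\Lambda)^{1/(1-\beta)}\bigr\}.
\]
The set $S_M=\{u\in K\cap H^1_0(\Omega):\int au^p=1,\ u\le M\}$ contains $u_0$. Take a
minimizing sequence $u_j$ for $\|\cdot\|$ on $S_M$ which converges weakly in $H^1_0(\Omega)$
and almost everywhere. By (i) and dominated convergence, $u=\limsup u_j$ belongs to $S_M$.
By weak lower semicontinuity it is a minimizer, and $\|u\|^2\le\Lambda$.

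Let $f=au^{p-1}$. Since $\int fu=1$, we have $\int f\,Tf=\|Tf\|^2>0$. Hence
$\int a(Tf)^p>0$, and there is $\mu>0$ such that
\[
v=\mu\,T(au^{p-1})\in K\qquad\text{satisfies}\qquad\int_\Omega av^p=1 .
\]
H\"older's inequality gives $\int au^{p-1}v\le1$. Testing $-\Delta v=\mu au^{p-1}$ with $v$
and with $u$, we obtain
\begin{equation}\label{chain}
\|v\|^2\le\mu=\langle u,v\rangle\le\|u\|\,\|v\| .
\end{equation}
Thus $\|v\|\le\|u\|$ and $\mu\le\|u\|^2\le\Lambda$. By \eqref{sublinear},
$v\le C_1\Lambda M^\beta\le M$, so $v\in S_M$. Now \eqref{chain} and the minimality of $u$
give
\[
\|u-v\|^2=\|u\|^2-2\mu+\|v\|^2\le\|u\|^2-\|v\|^2\le0 .
\]
Therefore $v=\mu T(av^{p-1})$, and we take $U=\mu^{1/(p-2)}v$.
\end{proof}

\subsection{Annular and toroidal domains}

From now on $K$ consists of all bounded nonnegative Borel functions on $\Omega$ which are
monotone (in cases 1 and 3) or invariant (in case 2). We set
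\[
d=n+1\ \text{ in cases 1 and 3},\qquad d=\max\{m,n\}+1\ \text{ in case 2}.
\]
In every case the hypothesis on $p$ is $2<p<\frac{2d}{d-2}$, that is, $p>2$ and
\begin{equation}\label{range}
\frac d2<\frac p{p-2}.
\end{equation}

\begin{lemma}[Invariance of the cone]\label{inv}
If $f\in K$, then $Tf\in K$.
\end{lemma}

\begin{proof}
The function $v=Tf$ is continuous, bounded and nonnegative, and it is invariant by
uniqueness. This settles case 2.

In cases 1 and 3 we must show that $v(x)\le v(y)$ when $|x|=|y|$ and $t(y)<t(x)$. We may
assume $x\in\Omega$, since otherwise $v(x)=0$. Choose any $R\in O(N)$ with $Rx=y$, and set
\[
D=\{z\in\Omega:\ t(Rz)<t(z)\},\qquad w=v-v\circ R .
\]
The set $D$ is open and contains $x$. Since $1_\Omega$ and $f$ are monotone, we have
$R(D)\subset\Omega$ and
\[
-\Delta w=f-f\circ R\le0\quad\text{in }D.
\]
Let $z\in\partial D$. If $z\in\pOm$, then $w(z)=-v(Rz)\le0$. Otherwise $t(Rz)=t(z)$; as
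$|Rz|=|z|$ and $v$ is invariant, this gives $w(z)=0$. By the maximum principle $w(x)\le0$,
which is the claim.
\end{proof}

\begin{lemma}[Estimate at a maximum point]\label{bound}
For every $q>d/2$ there is a constant $C$ such that $\sup Tf\le C\|f\|_q$ for all $f\in K$.
\end{lemma}

\begin{proof}
Put $\ell=N-d$ and $\delta=\operatorname{dist}(0,\Omega)/\sqrt2>0$. We may assume
$Tf\not\equiv0$. Then $Tf$ has a maximum point $y\in\Omega$ whose orbit $Gy$ contains a round
sphere of dimension $\ell$ and radius at least $\delta$. Indeed, in cases 1 and 3 we have
$\ell=m-1$, and by Lemma \ref{inv} we can choose $y$ with $t(y)=0$, so that
$s(y)=|y|\ge\delta$. In case 2 we have $\ell=\min\{m,n\}-1$, and at any point of $\Omega$ one
of $s,t$ is at least $\delta$.

For each $\rho>0$ this sphere contains at least $c\rho^{-\ell}$ points at mutual distance at
least $2\rho$, where $c=c(\ell,\delta)>0$. To find them, view a hemisphere as a graph and
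lift the points of the grid $2\rho\mathbb Z^\ell$ of norm at most $\delta$; if $\ell=0$, one
point suffices. The balls of radius $\rho$ about these points are disjoint, and each is the
image of $B_\rho(y)$ under an element of $G$. Since $f$ is invariant,
\[
\int_{B_\rho(y)}f^q\le c^{-1}\rho^{\ell}\,\|f\|_q^q .
\]
By H\"older's inequality $\int_{B_\rho(y)}f\le C\rho^{N-d/q}\|f\|_q$, and \eqref{newton} yields
\[
\sup Tf=Tf(y)\le C\|f\|_q\int_0^L\rho^{1-d/q}\,d\rho .
\]
The last integral is finite because $q>d/2$.
\end{proof}

\noindent
\textbf{Proof of Theorem \ref{main}.}
We have $a\in K$. For nonnegative functions, invariance and the inequality \eqref{mono} pass
to products, positive powers and pointwise upper limits. So hypothesis (i) of Proposition
\ref{general} holds. Lemma \ref{inv} is (ii), and Lemma \ref{bound} together with
\eqref{range} gives (iii). We obtain a nonzero $u\in K$ with $u=T(au^{p-1})$.

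The function $au^{p-1}$ is bounded, so $u\in W^{2,q}(\Omega)\cap C^1(\overline\Omega)$ for all
$q<\infty$. By the maximum principle $u>0$ in $\Omega$; if $\Omega$ has two components, this
holds in both by symmetry. Finally, if $a$ is locally H\"older continuous then so is
$au^{p-1}$, and $u\in C^2(\Omega)$. \hfill$\square$

\begin{remark}\label{notC2}
The following example, which is not used elsewhere, shows that continuity of $a$ is not
enough for a $C^2$ solution in case 2. Fix a point of $\Omega$ with coordinates $s_0,t_0>0$,
and put
\[
h=\chi(\varrho)\,(s-s_0)(t-t_0)\log\log(1/\varrho),\qquad \varrho=|(s-s_0,t-t_0)|,
\]
where $\chi$ is a smooth cutoff with small support and $\chi=1$ near $0$. Then
$h\in C^1\cap W^{2,2}$ and $h_{ss}+h_{tt}=O(1/\log(1/\varrho))$ as $\varrho\to0$, so
$\Delta h$ is continuous. However, $h_{st}$ is unbounded. Let $a=A+\Delta h$, with the
constant $A$ so large that $a>0$. If $u\in C^2(\Omega)$ solved \eqref{eq}, we would have
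\[
\Delta\Bigl(\frac{u^{2-p}}{p-2}-h\Bigr)=A+(p-1)u^{-p}|\nabla u|^2\in C^1(\Omega).
\]
This would force $h\in C^2(\Omega)$, a contradiction.
\end{remark}

\section{Nonradial solutions on an annulus}

We first observe that our solution is a minimizer on the whole cone.

\begin{lemma}\label{ground}
The function $U$ constructed in Proposition \ref{general} minimizes
\[
Q(w)=\|w\|^2\Bigl(\int_\Omega aw^p\Bigr)^{-2/p}
\]
among all $w\in K\cap H^1_0(\Omega)$ with $\int aw^p>0$.
\end{lemma}

\begin{proof}
For each $M\ge M_0$ we found a minimizer $v$ on $S_M$ with $v=\mu T(av^{p-1})$ and
$\mu\le\Lambda$. By \eqref{sublinear}, $\sup v\le C_1\Lambda(\sup v)^\beta$, so
$v\in S_{M_0}$. Hence the minimum over $S_M$ is the same for all $M\ge M_0$. Since $Q$ is
homogeneous of degree zero and every admissible $w$ has a multiple in some $S_M$, the lemma
follows.
\end{proof}

\noindent
\textbf{Proof of Theorem \ref{nonradial}.}
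Suppose that the solution $u$ is radial. We perturb it in the direction used in \cite{CM}.
The function $\psi=\frac nN-\sin^2\theta$ is a spherical harmonic of degree two, because
$\frac nN|x|^2-t^2$ is harmonic. So it has mean zero on the unit sphere and
$-\Delta_{\mathbb S^{N-1}}\psi=2N\psi$. Let $\kappa>0$ be the mean of $\psi^2$. Since $\psi$
decreases in $\theta$ and $|\psi|\le1$, the function $u_\varepsilon=(1+\varepsilon\psi)u$ lies
in $K\cap H^1_0(\Omega)$ for $0<\varepsilon<1$. Integrating in polar coordinates, we find
\begin{align*}
\|u_\varepsilon\|^2&=(1+\kappa\varepsilon^2)\|u\|^2
 +2N\kappa\varepsilon^2\int_\Omega\frac{u^2}{|x|^2}
 \le\Bigl(1+\Bigl(1+\frac{2N}{\lambda_1}\Bigr)\kappa\varepsilon^2\Bigr)\|u\|^2,\\
\int_\Omega au_\varepsilon^p
 &=\Bigl(1+\frac{p(p-1)}2\kappa\varepsilon^2+o(\varepsilon^2)\Bigr)\int_\Omega au^p .
\end{align*}
Therefore
\[
\frac{Q(u_\varepsilon)}{Q(u)}
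\le1+\Bigl(\frac{2N}{\lambda_1}-(p-2)\Bigr)\kappa\varepsilon^2+o(\varepsilon^2)<1
\]
for small $\varepsilon$, which contradicts Lemma \ref{ground}.

If $p<\frac{2(k+1)}{k-1}$, case 1 of Theorem \ref{main} applies for each $n=1,\dots,k$ and
gives a nonradial solution. These solutions are distinct, because a function which is
invariant for two splittings $N=m+n=m'+n'$ with $m'<m$ is radial. Indeed, $O(n')$ moves any
point $x$ into $\R^{m'+1}\times\{0\}\subset\R^m\times\{0\}$, and $O(m)$ then moves it to
$(|x|,0,\dots,0)$. \hfill$\square$

\end{document}
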